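\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\newcommand{\K}{\mathbf{K}}
\newcommand{\Kabs}{\mathbf{K}^{\mathrm{abs}}}
\newcommand{\gS}{\mathbf{gS}}
\DeclareMathOperator{\tp}{tp}

\title[Superstability and a chain condition]{Superstability and a chain condition: an elementary proof for noetherian rings and pure-semisimple rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, directly from the definitions, of two theorems of Mazari-Armida.

\begin{theorem*}
Let $R$ be a nonzero ring.
\begin{enumerate}
\item $R$ is left noetherian if and only if its left modules with embeddings form a superstable class.
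\item $R$ is left pure-semisimple if and only if its left modules with pure embeddings form a superstable class.
\end{enumerate}
\end{theorem*}

One argument covers both theorems and all of their equivalent conditions on limit models, stability, superlimits and saturated models, in the original ranges of cardinals. It uses no quantifier elimination, first-order stability theory, independence relation, injective envelope or Schr\"oder--Bernstein theorem.
\end{abstract}

\maketitle

{\let\thefootnote\relax\footnote{AMS 2020 Subject Classification: Primary: 03C48. Secondary: 03C45, 03C60, 16D50, 16P40.}}

\tableofcontents

\section{Introduction}

The modules over a ring form an abstract elementary class (AEC), in the sense of Shelah \cite{sh88}, in two natural ways: they can be ordered by the submodule relation or by the pure submodule relation. An AEC is called \emph{superstable} if it has exactly one limit model, up to isomorphism, in every large enough cardinal. Limit models go back to \cite{kosh}, and \cite{grva} compares this definition of superstability with the other candidates.

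Mazari-Armida showed that the first class is superstable exactly when the ring is noetherian \cite[3.12]{maz21}, and the second exactly when the ring is \emph{pure-semisimple}, that is, when all of its modules are pure-injective \cite[4.28]{maz21}. Each theorem comes with a list of further equivalent conditions. We prove the union of the two lists for both classes. Below, \emph{$\K$-injective} means injective for the first class and pure-injective for the second.

\medskip
\noindent\textbf{Theorem \ref{main}.} \textit{Let $R$ be a nonzero ring, let $\theta=|R|+\aleph_0$, and let $\K$ be the class of left $R$-modules with embeddings (respectively, with pure embeddings). The following are equivalent.
\begin{enumerate}
\item $R$ is left noetherian (respectively, left pure-semisimple).
\item $\K$ is superstable.
\item $\K$ has uniqueness of limit models in some $\lambda\geq\theta$.
\item $\K$ has uniqueness of limit models in every $\lambda\geq\theta$.
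\item $\K$ has a superlimit in every $\lambda\geq\theta^+$.
\item $\K$ is $\lambda$-stable for every $\lambda\geq\theta$.
\item For every $\lambda\geq\theta^+$, unions of chains of $\lambda$-saturated modules are $\lambda$-saturated.
\item $\K$ has a $\Sigma$-$\K$-injective universal model in some $\lambda\geq\theta^+$.
\item Every limit model is $\Sigma$-$\K$-injective.
\end{enumerate}}
\medskip

In \cite{maz21}, condition (3) asks for unboundedly many $\lambda$ in the first theorem and for one $\lambda\geq\theta^+$ in the second. Both versions lie between (4) and (3) above. The additional condition on absolutely pure modules \cite[4.30]{maz21} is recovered in Corollary \ref{abs}. We do not treat the results of \cite[\S 4]{maz21} on other first-order theories of modules.

The original proofs of the two theorems are different. The first rests on Eklof's theorem on universal injective modules \cite{eklof} and on Bumby's Schr\"oder--Bernstein theorem \cite{bumby}. The second passes to the complete first-order theory of the limit models. It uses $pp$-elimination of quantifiers, the stability theory of complete theories of modules, Harnik's theorem \cite{harnik} and the pure-injective version of Bumby's theorem \cite{gks}.

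There are several later treatments. The pure case is generalized in \cite[\S 3]{maz23}, still by way of the first-order theory and \cite{gks}. Mazari-Armida and Rosick\'y \cite{maro} handle both cases at once, in a wider framework, by constructing a stable independence relation and deducing a Baer-like criterion from it. For embeddings, \cite{maz25} shows directly that short limit models over a non-noetherian ring are not injective, and uses Bumby's theorem and the stability spectrum from \cite{maz21} for the rest; see also \cite{bema}. The closest of these to the present paper are \cite{maro} and \cite{maz25}, and \cite{boney} is a survey of the area.

We compare each of (1)--(9) with a single descending chain condition on formulas. If it holds, the formulas in a type all follow from one of them. This gives stability, injectivity and the statement on saturated modules in a few lines each, and uniqueness follows from Eilenberg's swindle. If it fails, an infinite descending chain of formulas gives a notion of Cauchy sequence. Suitable unions of length $\omega$ are incomplete, while injective modules, saturated modules and suitable unions of length $\omega_1$ are complete. This one contrast refutes every condition except (6), and counting limits of Cauchy sequences refutes (6). In particular, we never need to identify a long limit model as injective over a general ring, or to prove that a limit model is saturated. The only background used is the elementary material in Section 2.

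What is new here is the route; the individual devices are classical or come from the papers above. Proving uniqueness from injectivity and universality, and refuting it by comparing a short and a long limit model, is the strategy of \cite{maz21}. The link between the chain condition and $\Sigma$-pure-injectivity is due to Gruson and Jensen \cite{grje} and Zimmermann \cite{zimm}, and its model theory is developed in \cite{gar}, \cite{ziegler} and \cite{prest}. Shelah had already connected superstability with these rings in \cite[\S 8]{shlaz}, using a tree of formulas as in Lemma \ref{unstable}. Other sources are indicated where they are used.

Section 2 contains the definitions. Section 3 proves the facts on types and limit models that hold over every ring. Section 4 studies the chain condition and proves the main theorem.

\section{Preliminaries}

Throughout, $R$ is a nonzero associative ring with identity, modules are left $R$-modules, $\theta=|R|+\aleph_0$, and $\lambda$ is a cardinal with $\lambda\geq\theta$. We write $M^{(I)}$ for the direct sum and $M^I$ for the product of $I$ copies of $M$.

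\subsection{Basic concepts}
Let $\K$ be the class of all modules with one of two orders. In the \emph{plain case}, $M\leq N$ means that $M$ is a submodule of $N$. In the \emph{pure case}, it means that $M$ is a pure submodule: every finite linear system with constants in $M$ that is solvable in $N$ is solvable in $M$. The words \emph{extension} and \emph{chain} always refer to $\leq$. A \emph{$\K$-embedding} $f:M\to N$ is an injective homomorphism with $f[M]\leq N$, and it is \emph{over} $A$ if it fixes $A$ pointwise. We freely rename elements to make a $\K$-embedding an inclusion. The modules of cardinality $\lambda$ form $\K_\lambda$, which contains $R^{(\lambda)}$.

We use the following without comment. The relation $\leq$ is transitive and holds for direct summands. If $M\subseteq N$ and $M,N\leq P$, then $M\leq N$. The union of a chain extends each of its members. Every subset $A$ of $N$ lies in some $M\leq N$ with $|M|\leq|A|+\theta$.

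\begin{defin}
Let $M\leq N_1,N_2$ and $b_\ell\in N_\ell$. Relate $(b_1,N_1)$ to $(b_2,N_2)$ if there are $\K$-embeddings $f_\ell:N_\ell\to P$ over $M$ with $f_1(b_1)=f_2(b_2)$. The classes of the equivalence relation this generates are the \emph{Galois-types} over $M$, and they form $\gS(M)$. We call $\K$ \emph{$\lambda$-stable} if $|\gS(M)|\leq\lambda$ for all $M\in\K_\lambda$.
\end{defin}

\subsection{Limit models, saturated models and superlimits}

\begin{defin}
Let $M,U\in\K_\lambda$.
\begin{enumerate}
\item $U$ is \emph{universal} if every member of $\K_\lambda$ $\K$-embeds in $U$. It is \emph{universal over $M$} if $M\leq U$ and every extension of $M$ in $\K_\lambda$ $\K$-embeds in $U$ over $M$.
\item For a limit ordinal $\alpha<\lambda^+$, a \emph{$(\lambda,\alpha)$-limit model} is the union of a continuous chain $\{M_i:i<\alpha\}\subseteq\K_\lambda$ in which each $M_{i+1}$ is universal over $M_i$. A \emph{limit model} is a $(\lambda,\alpha)$-limit model for some $\lambda\geq\theta$ and some $\alpha$.
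\item $\K$ has \emph{uniqueness of limit models in $\lambda$} if limit models of cardinality $\lambda$ exist and are all isomorphic. It is \emph{superstable} if this holds for all large enough $\lambda$.
\item $U$ is a \emph{superlimit} if every member of $\K_\lambda$ $\K$-embeds onto a proper submodule of $U$, and the union of any nonempty chain of fewer than $\lambda^+$ copies of $U$ is isomorphic to $U$.
\end{enumerate}
For $\lambda>\theta$, a module $N$ is \emph{$\lambda$-saturated} if it realizes every Galois-type over every $A\leq N$ with $|A|<\lambda$.
\end{defin}

\subsection{Module theory}
A module is \emph{$\K$-injective} if it is a direct summand of each of its extensions. A module $M$ is \emph{$\Sigma$-$\K$-injective} if every $M^{(I)}$ is $\K$-injective.

By a \emph{formula} we mean an expression
\[
\varphi(\bar x):\qquad \exists\bar w\,(H\bar w=G\bar x),
\]
where $G$ and $H$ are finite matrices over $R$, and where \emph{in the plain case we require $H=0$}. Thus formulas are the $pp$-formulas in the pure case and the finite homogeneous linear systems in the plain case. We write $\varphi(M)$ for the set of solutions in $M$. The following properties are immediate from the definition.

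\begin{fact}\label{basic}\
\begin{enumerate}
\item There are at most $\theta$ formulas, and they include the homogeneous linear equations. Up to equivalence, they are closed under conjunction and under substitution of linear combinations for variables.
\item Solution sets are additive subgroups, are preserved by homomorphisms, and are computed coordinatewise in direct sums and products.
\item A submodule $M$ of $N$ satisfies $M\leq N$ if and only if each tuple from $M$ satisfies the same formulas in $M$ as in $N$.
\end{enumerate}
\end{fact}

Given $\varphi(x,\bar y)$, let $\varphi^0(x)$ be $\varphi(x,\bar 0)$. Since solution sets are subgroups, whenever $N\models\varphi(b,\bar a)$ we have
\begin{equation}\label{coset}\tag{$*$}
N\models\varphi(b',\bar a)\iff b-b'\in\varphi^0(N).
\end{equation}
For $b\in N$ and $A\subseteq N$, let $\tp(b/A;N)$ be the set of formulas $\varphi(x,\bar a)$ with $\bar a$ in $A$ and $N\models\varphi(b,\bar a)$.

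\section{Types and limit models over an arbitrary ring}

Let $A$ be a subset of $N$. A map $f:A\to M$ is a \emph{partial homomorphism} from $N$ to $M$ if $N\models\varphi(\bar a)$ implies $M\models\varphi(f\bar a)$, for every formula $\varphi$ and every $\bar a$ in $A$. It is a \emph{partial embedding} if the converse holds as well. By Fact \ref{basic}(1), such a map extends linearly to a map of the same kind on the submodule generated by $A$. For $A=N$ we get the homomorphisms and the $\K$-embeddings.

All amalgamation in this paper comes from the usual pushout.

\begin{lemma}\label{push}
A partial homomorphism $f$ from $N$ to $M$ extends to a homomorphism $g:N\to P$ for some $P\geq M$. If $f$ is a partial embedding, $g$ can be chosen to be a $\K$-embedding.
\end{lemma}
\begin{proof}
We may assume that the domain $A$ of $f$ is a submodule. Let
\[
P=(M\oplus N)/\{(fa,-a):a\in A\},
\]
with the canonical maps $M\to P$ and $g:N\to P$. Suppose the image of a tuple $\bar m$ from $M$ satisfies $\exists\bar w\,(H\bar w=G\bar x)$ in $P$. Lifting a witness gives $\bar u$ in $M$, $\bar v$ in $N$ and $\bar a$ in $A$ with
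\[
H\bar u=G\bar m+f\bar a,\qquad H\bar v=-\bar a.
\]
So $\bar a$ satisfies the formula $\exists\bar w\,(H\bar w=\bar y)$ in $N$, and hence $f\bar a=H\bar u'$ for some $\bar u'$ in $M$. Then $G\bar m=H(\bar u-\bar u')$. Thus $M\to P$ reflects all formulas, including $x=0$, so it is a $\K$-embedding. Once $M$ is identified with its image, $g$ extends $f$. If $f$ is a partial embedding, the same argument for $f^{-1}$ shows that $g$ is a $\K$-embedding.
\end{proof}

Part (2) of the next corollary is \cite[3.14]{kuma} in the pure case and \cite[3.2]{maz21} in the plain case.

\begin{cor}\label{amalg}\
\begin{enumerate}
\item If $A\leq M$ and $A\leq N$, then $N$ $\K$-embeds over $A$ in an extension of $M$. So every Galois-type over $A$ is realized in an extension of $M$.
\item Let $M\leq N_1,N_2$. Elements $b_1\in N_1$ and $b_2\in N_2$ have the same Galois-type over $M$ if and only if $\tp(b_1/M;N_1)=\tp(b_2/M;N_2)$.
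\item Every $M$ has an extension of cardinality at most $|M|+|\gS(M)|+\theta$ that realizes all of $\gS(M)$. It also has a $\lambda$-saturated extension for each $\lambda>\theta$.
\item Finite direct sums of $\K$-injective modules are $\K$-injective.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Apply Lemma \ref{push} to the identity of $A$.

(2) $\K$-embeddings over $M$ preserve $\tp$. Conversely, if the two sets are equal, apply Lemma \ref{push} to the partial embedding $\mathrm{id}_M\cup\{(b_1,b_2)\}$.

(3) Realize the types one at a time by (1), taking unions at limit stages, and then pass to a small $N\geq M$ containing one realization of each. Iterating this $\lambda^+$ times gives a chain $\{M_i:i<\lambda^+\}$ whose union is $\lambda$-saturated. Indeed, any $A$ of cardinality less than $\lambda$ lies in some $M_i$, and by (1) each type over $A$ is the restriction of a type over $M_i$.

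(4) Let $E_1\oplus E_2\leq N$ with each $E_\ell$ $\K$-injective. The projection onto $E_\ell$ is a partial homomorphism from $N$. Extend it to $N\to P\geq E_\ell$ and compose with a retraction $P\to E_\ell$. The two resulting maps retract $N$ onto $E_1\oplus E_2$.
\end{proof}

From now on we identify Galois-types with the corresponding sets of formulas and call them \emph{types}. The next lemma holds in general AECs with amalgamation, joint embedding and no maximal models (\cite[\S II]{shbook}, \cite[2.9]{grvan}). In our setting its proof is short.

\begin{lemma}\label{exist}
Limit models are universal, and the following are equivalent.
\begin{enumerate}
\item $\K$ is $\lambda$-stable.
\item For every $M\in\K_\lambda$ there is a module universal over $M$.
\item There is a $(\lambda,\alpha)$-limit model for every limit ordinal $\alpha<\lambda^+$.
\item There is a limit model of cardinality $\lambda$.
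\end{enumerate}
\end{lemma}
\begin{proof}
(1) $\Rightarrow$ (2) Take a continuous chain $\{M_i:i<\lambda\}\subseteq\K_\lambda$ with $M_0=M$ in which $M_{i+1}$ realizes every type over $M_i$. Let $M\leq N=\{b_i:i<\lambda\}$. We build increasing partial embeddings $f_i:M\cup\{b_j:j<i\}\to M_i$ from $N$, starting with $\mathrm{id}_M$ and taking unions at limits. Given $f_i$, extend it to a $\K$-embedding $g:N\to P\geq M_i$. Choose $c\in M_{i+1}$ realizing $\tp(g(b_i)/M_i;P)$ and let $f_{i+1}=f_i\cup\{(b_i,c)\}$. The union of the $f_i$ is a $\K$-embedding of $N$ in $\bigcup_i M_i$ over $M$.

(2) $\Rightarrow$ (3) follows by iteration, and (3) $\Rightarrow$ (4) is trivial.

(4) $\Rightarrow$ (1) Let $\{M_i:i<\alpha\}$ witness a limit model and let $M\in\K_\lambda$. The module $M_0\oplus M$ $\K$-embeds in $M_1$. So the limit model is universal, and we may assume $M\leq M_1$. Every type over $M$ is realized in an extension of $M_1$ of cardinality $\lambda$, hence in $M_2$.
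\end{proof}

Condition (9) of the main theorem would be vacuous if there were no limit models. The coset count of Fisher and Baur (see \cite[3.1]{prest}) excludes this.

\begin{lemma}\label{count}
If $\lambda^\theta=\lambda$, then $\K$ is $\lambda$-stable.
\end{lemma}
\begin{proof}
Let $M\in\K_\lambda$ and let $N$ realize all types over $M$. For $b\in N$ and each formula $\varphi(x,\bar y)$, record one $\bar a$ in $M$ with $N\models\varphi(b,\bar a)$, or record that there is none. There are at most $\lambda^\theta$ possible records. If $b$ and $b'$ have the same record, then $b-b'\in\varphi^0(N)$ for every $\varphi$ for which a tuple is recorded. By \eqref{coset}, they have the same type over $M$.
\end{proof}

Uniqueness will come from Eilenberg's swindle, in the form known as Pe\l czy\'nski's decomposition method \cite{pel}. It takes the place of the Schr\"oder--Bernstein theorems \cite{bumby}, \cite{gks} and \cite[5.5]{maro}.

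\begin{lemma}\label{swindle}
Any two $\Sigma$-$\K$-injective universal modules $M,N\in\K_\lambda$ are isomorphic.
\end{lemma}
\begin{proof}
The module $N^{(\omega)}$ has cardinality $\lambda$, so it $\K$-embeds in $M$. It is $\K$-injective, so for some $C$,
\[
M\cong N^{(\omega)}\oplus C\cong N\oplus N^{(\omega)}\oplus C\cong N\oplus M.
\]
By symmetry, $N\cong M\oplus N$.
\end{proof}

\section{A new proof of the two characterizations}

For formulas in one free variable, write $\varphi\geq\psi$ if $\varphi(M)\supseteq\psi(M)$ for every module $M$. Write $\varphi>\psi$ if, in addition, some of these inclusions are strict.

\begin{defin}
The \emph{chain condition} holds if there is no infinite sequence $\varphi_0>\varphi_1>\cdots$ of formulas in one free variable.
\end{defin}

\begin{remark}\label{noeth}
In the plain case the chain condition says that $R$ is left noetherian. Indeed, the formulas in one variable are the conditions $Ix=0$ for finitely generated left ideals $I$. Testing on $1+J\in R/J$ shows that $(Ix=0)\geq(Jx=0)$ if and only if $I\subseteq J$.
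\end{remark}

\subsection{When the chain condition holds}
In this subsection we assume the chain condition. It is used only through the following standard observation.

\begin{lemma}\label{one}
For $b\in N$ and $A\subseteq N$, there is $\varphi(x,\bar a)\in\tp(b/A;N)$ whose solutions in $N$ satisfy every formula in $\tp(b/A;N)$.
\end{lemma}
\begin{proof}
Choose $\varphi(x,\bar a)\in\tp(b/A;N)$ with $\varphi^0$ minimal. If $\psi(x,\bar c)$ also belongs to this set, then so does the conjunction of the two. By minimality $\varphi^0\wedge\psi^0$ is equivalent to $\varphi^0$, so $\varphi^0(N)\subseteq\psi^0(N)$. Now apply \eqref{coset}.
\end{proof}

We say that such a formula \emph{generates} $\tp(b/A;N)$. Its solutions may satisfy further formulas over $A$.

\begin{cor}\label{stable}
$\K$ is $\lambda$-stable for every $\lambda\geq\theta$.
\end{cor}
\begin{proof}
Realize all types over $M\in\K_\lambda$ in one extension $N$. Two types with a common generator contain each other, and there are at most $\lambda$ formulas with parameters in $M$.
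\end{proof}

\begin{lemma}\label{inj}
The following modules are $\K$-injective.
\begin{enumerate}
\item Direct sums, and unions of chains, of $\K$-injective modules.
\item Limit models.
\item In the pure case, all modules.
\end{enumerate}
In particular, every $\K$-injective module is $\Sigma$-$\K$-injective.
\end{lemma}
\begin{proof}
Call $M$ \emph{closed} if every formula $\varphi(x,\bar a)$ over $M$ that has a solution in an extension $N$ of $M$ has a solution in $M$. The listed modules are closed. In (1), $\bar a$ lies in a $\K$-injective $E\leq M$ (for direct sums, use Corollary \ref{amalg}(4)), and a retraction $N\to E$ sends a solution to a solution. In (2), $\bar a$ lies in a member $M_i$ of the witnessing chain. A solution lies in an extension of $M_i$ of the same cardinality, which $\K$-embeds in $M_{i+1}$ over $M_i$. In (3), use the definition of purity.

It remains to retract any extension $N$ of a closed module $M$ onto $M$. By Zorn's lemma there is a maximal partial homomorphism $f$ from $N$ to $M$ extending $\mathrm{id}_M$. Extend $f$ to a homomorphism $g:N\to P\geq M$ by Lemma \ref{push}. Given $b\in N$, choose a solution $c\in M$ of a generator of $\tp(g(b)/M;P)$. For every formula $\psi$ and every $\bar a$ in the domain of $f$,
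\[
N\models\psi(b,\bar a)\ \Longrightarrow\ P\models\psi(g(b),f\bar a)\ \Longrightarrow\ M\models\psi(c,f\bar a).
\]
So $f\cup\{(b,c)\}$ is a partial homomorphism. By maximality, $f$ is defined on all of $N$.
\end{proof}

The next lemma replaces the appeal to Harnik's theorem.

\begin{lemma}\label{sat}
For $\lambda>\theta$, the union $M$ of a chain $\{M_i:i<\delta\}$ of $\lambda$-saturated modules is $\lambda$-saturated.
\end{lemma}
\begin{proof}
Let $A\leq M$ with $|A|<\lambda$ and let $p\in\gS(A)$. Write $p=\tp(b/A;N)$ with $N\geq M$. Let $\varphi(x,\bar a)$ generate $p$, and fix $i$ with $\bar a$ in $M_i$. For each formula $\psi(x,\bar c)$ over $A$ such that $N\models\psi(d,\bar c)$ for some $d\in M_i$, choose one such $d$. These elements and $\bar a$ lie in some $D\leq M_i$ with $|D|\leq|A|+\theta<\lambda$. Let $b'\in M_i$ realize $\tp(b/D;N)$.

Then $b'$ satisfies $\varphi(x,\bar a)$, and hence every formula in $p$. Conversely, suppose $b'$ satisfies a formula $\psi(x,\bar c)$ over $A$, and let $d\in D$ be the solution chosen for it. By \eqref{coset}, $b'$ satisfies $\psi^0(x-d)$. This is a formula over $D$, so $b$ satisfies it too, and $\psi(x,\bar c)\in p$ by \eqref{coset} again. Thus $b'$ realizes $p$.
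\end{proof}

\subsection{When the chain condition fails}
In this subsection we fix formulas $\varphi_0>\varphi_1>\cdots$. We also fix a module $X$ with $|X|\leq\theta$ and elements
\[
x_n\in\varphi_n(X)\setminus\varphi_{n+1}(X)\qquad(n<\omega).
\]
To obtain them, take a direct sum of modules witnessing the strict inequalities, and a small $X$ that is $\leq$ this sum and contains the witnesses.

\begin{defin}
A sequence $(s_n)_{n<\omega}$ in $M$ is \emph{Cauchy} if $s_{n+1}-s_n\in\varphi_n(M)$ for all $n$. A \emph{limit} of it in $N\geq M$ is an element $s$ with $s-s_n\in\varphi_n(N)$ for all $n$. The module $M$ is \emph{complete} if every Cauchy sequence in $M$ has a limit in $M$.
\end{defin}

Limits exist in the usual reduced power. Let $M^*=M^\omega/M^{(\omega)}$, with $M$ embedded diagonally. Then $|M^*|\leq|M|^{\aleph_0}$. Also $M\leq M^*$, since a solution in $M^*$ of a finite system over $M$ gives a solution in all but finitely many coordinates.

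\begin{lemma}\label{complete}
Every Cauchy sequence in $M$ has a limit in $M^*$. Moreover, $M$ is complete in each of the following cases.
\begin{enumerate}
\item $M$ is $\K$-injective.
\item $M$ is $\theta^+$-saturated.
\item $M$ is the union of a chain $\{M_i:i<\omega_1\}$ in which each $M_i^*$ $\K$-embeds in $M_{i+1}$ over $M_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $(s_k)$ is Cauchy, then $s_k-s_n\in\varphi_n(M)$ for all $k\geq n$. So the class $s$ of $(s_k)$ in $M^*$ is a limit. In (1), apply a retraction $M^*\to M$ to $s$. In (2), realize the type of $s$ over some $A\leq M$ that contains the sequence and has $|A|\leq\theta$. In (3), the sequence lies in some $M_i$ and is Cauchy there, so it has a limit in $M_{i+1}$.
\end{proof}

The next argument is a variant of the one behind the Bass--Papp theorem. For limit models in the plain case, compare \cite[\S 3.1]{maz25}.

\begin{lemma}\label{incomplete}
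Let $M$ be the union of a chain $\{M_n:n<\omega\}$ in which each $M_n\oplus X$ $\K$-embeds in $M_{n+1}$ over $M_n$. Then $M$ is not complete. In particular, no $(\lambda,\omega)$-limit model is complete, and $U^{(\omega)}$ is not complete if $X$ $\K$-embeds in $U$.
\end{lemma}
\begin{proof}
Write $M_n\oplus X_n\leq M_{n+1}$ with $X_n\cong X$, and let $y_n\in X_n$ correspond to $x_n$. The elements $s_n=\sum_{k<n}y_k\in M_n$ form a Cauchy sequence. Suppose it has a limit $s\in M$, say $s\in M_n$. Then
\[
(s-s_n)-y_n=s-s_{n+1}\in\varphi_{n+1}(M_n\oplus X_n).
\]
Projecting onto $X_n$ gives $y_n\in\varphi_{n+1}(X_n)$, a contradiction. For the last statement, use the witnessing chain of the limit model, and the chain $M_n=U^n$.
\end{proof}

\begin{lemma}\label{unstable}
If $\K$ is $\lambda$-stable, then $\lambda^{\aleph_0}=\lambda$.
\end{lemma}
\begin{proof}
Let $M=X^{(\omega\times\lambda)}\in\K_\lambda$. For $\eta:\omega\to\lambda$, let $s^\eta_n\in M$ have entry $x_k$ at $(k,\eta(k))$ for each $k<n$, and $0$ elsewhere. This is a Cauchy sequence, so it has a limit $s^\eta\in M^*$. If $s^\eta$ and $s^\nu$ have the same type over $M$, then $s^\eta$ is a limit of both sequences. Hence $s^\eta_{n+1}-s^\nu_{n+1}\in\varphi_{n+1}(M)$ for all $n$. If $\eta(n)\neq\nu(n)$, this difference has an entry $x_n\notin\varphi_{n+1}(X)$, which is impossible. So $|\gS(M)|\geq\lambda^{\aleph_0}$.
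\end{proof}

\begin{cor}\label{two}
If $\K$ is $\lambda$-stable, then $\omega_1<\lambda^+$, and no $(\lambda,\omega)$-limit model is isomorphic to a $(\lambda,\omega_1)$-limit model.
\end{cor}
\begin{proof}
Since $\lambda^{\aleph_0}=\lambda$, the cardinal $\lambda$ is uncountable and $M^*\in\K_\lambda$ for every $M\in\K_\lambda$. So $(\lambda,\omega_1)$-limit models are complete by Lemma \ref{complete}(3). By Lemma \ref{incomplete}, $(\lambda,\omega)$-limit models are not.
\end{proof}

\subsection{Noetherian rings and pure-semisimple rings}

\begin{theorem}\label{main}
Let $\K$ be the class of left $R$-modules with embeddings (respectively, with pure embeddings). Each of the following is equivalent to the chain condition.
\begin{enumerate}
\item $R$ is left noetherian (respectively, left pure-semisimple).
\item $\K$ is superstable.
\item $\K$ has uniqueness of limit models in some $\lambda\geq\theta$.
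\item $\K$ has uniqueness of limit models in every $\lambda\geq\theta$.
\item $\K$ has a superlimit in every $\lambda\geq\theta^+$.
\item $\K$ is $\lambda$-stable for every $\lambda\geq\theta$.
\item For every $\lambda\geq\theta^+$, unions of chains of $\lambda$-saturated modules are $\lambda$-saturated.
\item $\K$ has a $\Sigma$-$\K$-injective universal model in some $\lambda\geq\theta^+$.
\item Every limit model is $\Sigma$-$\K$-injective.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (4) $\Rightarrow$ (2) $\Rightarrow$ (3) are trivial.

\smallskip
\noindent\fbox{The chain condition holds} Condition (1) is Remark \ref{noeth} or Lemma \ref{inj}(3). Conditions (6), (7) and (9) are Corollary \ref{stable}, Lemma \ref{sat} and Lemma \ref{inj}. By Lemma \ref{exist}, limit models exist in every $\lambda\geq\theta$ and are universal. This gives (8), and with Lemma \ref{swindle} it gives (4).

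For (5), let $U\in\K_\lambda$ be a limit model. Every $N\in\K_\lambda$ $\K$-embeds onto a proper submodule of $U$, because $N\oplus R$ $\K$-embeds in $U$. The union of a nonempty chain of at most $\lambda$ copies of $U$ has cardinality $\lambda$ and is universal. It is $\Sigma$-$\K$-injective by Lemma \ref{inj}, so it is isomorphic to $U$ by Lemma \ref{swindle}.

\smallskip
\noindent\fbox{The chain condition fails} We refute (1), (3) and (5)--(9), using Lemmas \ref{complete} and \ref{incomplete} throughout.

(1) In the plain case use Remark \ref{noeth}. In the pure case $X^{(\omega)}$ is not complete, so it is not pure-injective.

(3) If there is a limit model of cardinality $\lambda$, then by Lemma \ref{exist} and Corollary \ref{two} there are two non-isomorphic ones.

(5) Let $\lambda=2^\theta$ and suppose $U\in\K_\lambda$ is a superlimit. Every module of cardinality $\lambda$ has an extension isomorphic to $U$. So there is an $\omega$-chain of copies of $U$ with $M_n\oplus X\leq M_{n+1}$. As $\lambda^{\aleph_0}=\lambda$, there is also a continuous $\omega_1$-chain of copies of $U$ with $M_i^*\leq M_{i+1}$. Both unions are isomorphic to $U$, but only the second is complete.

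(6) If $\lambda>\theta$ has cofinality $\omega$, then $\lambda^{\aleph_0}>\lambda$ by K\"onig's theorem. Apply Lemma \ref{unstable}.

(7) By Corollary \ref{amalg}(3) there is an $\omega$-chain of $\theta^+$-saturated modules with $M_n\oplus X\leq M_{n+1}$. Its union is not complete, so it is not $\theta^+$-saturated.

(8) If $U\in\K_\lambda$ is universal, then $X\oplus R^{(\lambda)}$, and hence $X$, $\K$-embeds in $U$. So $U^{(\omega)}$ is not complete, and therefore not $\K$-injective.

(9) By Lemmas \ref{count} and \ref{exist} there is a $(2^\theta,\omega)$-limit model. It is not complete, so it is not $\K$-injective.
\end{proof}

A module is \emph{absolutely pure} if it is pure in every module containing it. Let $\Kabs$ be the class of these modules with embeddings. The last statement is \cite[4.30]{maz21} for left coherent rings. Coherence was removed in \cite[\S 3.3]{maz23}, and we do not need it either.

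\begin{cor}\label{abs}
$R$ is left noetherian if and only if $\Kabs$ is superstable.
\end{cor}
\begin{proof}
Let $\K$ be the plain class. The class $\Kabs$ is closed under unions of chains. Every $M\in\K_\lambda$ has an absolutely pure extension in $\K_\lambda$: use Corollary \ref{amalg}(1) to adjoin a solution of each finite system over $M$ that is solvable in some extension, and repeat this $\omega$ times.

It follows that, for absolutely pure $M\leq N$ in $\K_\lambda$, being universal over $M$ means the same in $\Kabs$ as in $\K$. So every $(\lambda,\alpha)$-limit model of $\Kabs$ is a $(\lambda,\alpha)$-limit model of $\K$. Also, if $\K$ is $\lambda$-stable, then $\Kabs$ has $(\lambda,\alpha)$-limit models for all limit $\alpha<\lambda^+$: at each successor stage, enlarge the universal extension from Lemma \ref{exist} to an absolutely pure one.

If $R$ is left noetherian, (6) and (4) of Theorem \ref{main} now give existence and uniqueness of limit models of $\Kabs$ in every $\lambda\geq\theta$. Suppose it is not, and that $\Kabs$ has a limit model of cardinality $\lambda$. Then $\K$ is $\lambda$-stable by Lemma \ref{exist}, so $\Kabs$ has two non-isomorphic limit models of cardinality $\lambda$ by Corollary \ref{two}.
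\end{proof}

\end{document}
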